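\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}{\quad$\blacksquare$\par\vspace{3mm}}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u_\varepsilon}
\newcommand{\ve}{v_\varepsilon}
\newcommand{\ze}{z_\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}

\begin{document}
\title{\bf A comparison proof of eventual smoothness in the four-dimensional
Keller--Segel system with quadratic logistic degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\noindent{\bf Abstract.}
Tang, Zheng and Ke recently proved that, in a bounded convex domain of
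$\mathbb R^4$, the weak solutions of the logistic Keller--Segel system obtained
by regularization are eventually classical if the growth rate is small, however
weak the damping. We give a short proof of this theorem. A combination $z$ of
$u$ and $|\nabla v|^2$ satisfies $z_t\le\Delta z+z^2$. Every late time interval
of length one contains a time at which $z$ is small in $L^2$, and an explicit
supersolution then bounds $z$ pointwise for the next two units of time. This
gives the $L^\infty$ estimate with no higher energy functional, no continuation
argument and no intermediate Lebesgue exponents. As a supplement, we derive the
sharp asymptotics of the same authors, in all three growth regimes, from one
decay estimate.
\end{quote}

\section{Introduction}

Cells that secrete a chemical and move up its gradient tend to aggregate. In the
model of Keller and Segel (\cite{KS1970}) this can end in finite-time blow-up,
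and in balls of dimension $N\ge3$ it can do so at any positive mass
(\cite{W2013}). Competition between cells opposes aggregation. Including it leads
to the problem
\begin{equation}\label{model}
\left\{\begin{aligned}
&u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+\lambda u-\mu u^2,&&x\in\Omega,\ t>0,\\
&v_t=\Delta v+u-v,&&x\in\Omega,\ t>0,\\
&\partial_\nu u=\partial_\nu v=0,&&x\in\partial\Omega,\ t>0,\\
&u(\cdot,0)=u_0,\quad v(\cdot,0)=v_0,&&x\in\Omega,
\end{aligned}\right.
\end{equation}
in a smoothly bounded domain $\Omega\subset\mathbb R^N$, with $\chi,\mu>0$ and
$\lambda\in\mathbb R$.

For convex $\Omega$ and $\mu>\frac{N\chi}{4}$, solutions are global and bounded
(\cite{W2010b}; see \cite{J2026} for unequal diffusion rates). For arbitrary
$\mu>0$ and $N\ge3$, global weak solutions were constructed in
\cite{L2015,ZL2018}. Lankeit (\cite{L2015}) showed that in three-dimensional
convex domains they are eventually smooth if $\lambda$ is small. Tang, Zheng and
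Ke (\cite{TZK2026}) reached the critical dimension $N=4$, and also found the
asymptotic profiles. Their proof, the only one for $N=4$ known to us, arrives at
boundedness through several successive smallness arguments. This suggests the
following question.

\medskip
\noindent\textbf{(Q)} \emph{In four dimensions, can one pass from the basic energy
estimate to an $L^\infty$ bound in a single step?}
\medskip

\noindent\textbf{Main results.}
As in \cite{TZK2026}, we suppose that
\begin{equation}\label{initial}
u_0\in C^0(\Ob),\quad u_0>0\ \text{in }\Ob,\qquad
v_0\in W^{1,N+1}(\Omega),\quad v_0\ge0,
\end{equation}
we fix $\theta>N+2$, and for $\ep\in(0,1)$ we consider
\begin{equation}\label{approx}
\left\{\begin{aligned}
&u_{\ep t}=\Delta\ue-\chi\nabla\cdot(\ue\nabla\ve)+\lambda\ue-\mu\ue^2-\ep\ue^\theta,
&&x\in\Omega,\ t>0,\\
&v_{\ep t}=\Delta\ve+\ue-\ve,&&x\in\Omega,\ t>0,
\end{aligned}\right.
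\end{equation}
with the initial and boundary conditions of \eqref{model}. The solutions under
study are specified by the existence theory of \cite{L2015,ZL2018}, which we
recall in the form adopted in \cite{TZK2026}.

\begin{proposition}\label{prop1}
Let $N\ge3$ and assume \eqref{initial}. For each $\ep\in(0,1)$, problem
\eqref{approx} has a classical solution with
$\ue,\ve\in C^0(\Ob\times[0,\infty))\cap C^{2,1}(\Ob\times(0,\infty))$, $\ue>0$
and $\ve\ge0$. Along some sequence $\ep_j\searrow0$, these solutions converge
a.e.\ in $\Omega\times(0,\infty)$ to a global weak solution $(u,v)$ of
\eqref{model}.
\end{proposition}

The only property of $(u,v)$ that we use is that it is such a limit. We answer
\textbf{(Q)} affirmatively, and so obtain a new proof of
\cite[Theorem 1.1]{TZK2026}.

\begin{theorem}\label{theorem1}
Let $\Omega\subset\mathbb R^4$ be a smoothly bounded convex domain, and let
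$\chi,\mu>0$. There is $\lambda_0=\lambda_0(\chi,\mu,\Omega)>0$ with the following
property. If $\lambda<\lambda_0$ and \eqref{initial} holds, then for some $T_0>0$
the weak solution from Proposition \ref{prop1} satisfies
$u,v\in C^{2,1}(\Ob\times[T_0,\infty))$ and solves the equations and boundary
conditions of \eqref{model} classically there. Moreover, for every
$\alpha\in(0,1)$ there is $C>0$ such that
\begin{equation}\label{holder}
\|u\|_{C^{2+\alpha,1+\frac\alpha2}(\Ob\times[t,t+1])}
+\|v\|_{C^{2+\alpha,1+\frac\alpha2}(\Ob\times[t,t+1])}\le C
\quad\text{for all }t\ge T_0.
\end{equation}
\end{theorem}

\begin{remark}\normalfont
The proof uses the dimension only through $N\le4$, so it applies unchanged in the
three-dimensional setting of \cite{L2015}.
\end{remark}

As a supplement we recover \cite[Theorems 1.2--1.4]{TZK2026}. Let $\rho_1$ be the
first positive Neumann eigenvalue of $-\Delta$ in $\Omega$. Remainders refer to
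$t\to\infty$. They are measured in $L^\infty(\Omega)$ for $u$ and in
$W^{1,\infty}(\Omega)$ for $v$.

\begin{theorem}\label{theorem2}
In the setting of Theorem \ref{theorem1}, there is
$\lambda_1=\lambda_1(\chi,\mu,\Omega)\in(0,\lambda_0]$ such that the following hold.
\begin{enumerate}
\item[(1)] If $\lambda<0$, there are $A,B>0$ such that, whenever
$0<\beta\le\min\{\frac{\rho_1}2,-\lambda\}$ and
$\min\{-\lambda,1\}<\sigma<\min\{\rho_1+1,\beta-\lambda\}$,
\[
u=Ae^{\lambda t}+O(e^{(\lambda-\beta)t}),\qquad
v=\begin{cases}
\frac{A}{1+\lambda}e^{\lambda t}+O(e^{-\min\{1,\sigma\}t}),&-1<\lambda<0,\\
Ate^{-t}+O(e^{-t}),&\lambda=-1,\\
Be^{-t}+O(e^{-\min\{\sigma,-\lambda\}t}),&\lambda<-1.
\end{cases}
\]
\item[(2)] If $\lambda=0$, there is $C_\infty\in\mathbb R$ such that
\[
u=\frac1{\mu t+C_\infty}+O(e^{-\frac{\rho_1}2t}),\qquad
v=\frac1{\mu t+C_\infty}+\frac\mu{(\mu t+C_\infty)^2}+O(t^{-3}).
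\]
\item[(3)] If $0<\lambda<\lambda_1$, there is $\widetilde A\in\mathbb R$ such that
\[
u=\frac\lambda\mu+\widetilde Ae^{-\lambda t}+O(e^{-2\lambda t}),\qquad
v=\frac\lambda\mu+\frac{\widetilde A}{1-\lambda}e^{-\lambda t}+O(e^{-2\lambda t}).
\]
\end{enumerate}
\end{theorem}

\begin{remark}\normalfont
In \cite{TZK2026} these expansions appear with $\frac{\rho_1}{12}$ in place of
$\frac{\rho_1}2$. The limits and two-sided bounds stated there are immediate
consequences of them.
\end{remark}

\noindent\textbf{Mathematical challenges.}
The damping makes $(\ue,\nabla\ve)$ small in $L^2\times L^4$ at certain late
times. For $N=4$ these norms are scaling-critical (cf.\ \cite{C2015}), and the
difficulty is to turn such information into a pointwise bound at all late times.
In \cite[Lemmas 3.2--3.6]{TZK2026} this takes three stages. First, an inequality
for $\io\ue^2+\io|\nabla\ve|^4$, a critical interpolation estimate and a
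continuation argument show that smallness persists. Next, a second continuation
argument, in time-weighted norms, leads to $L^3\times L^6$. Finally, another
weighted semigroup estimate leads to $L^\infty$.

\medskip
\noindent\textbf{Main ideas and plan of the paper.}
We replace all three stages by one application of the maximum principle. If
$\delta>0$ and $\lambda\le\delta$, then
\[
z=\chi\ue+\frac{\chi^2}2|\nabla\ve|^2+\delta
\qquad\text{satisfies}\qquad z_t\le\Delta z+z^2 .
\]
If $f\ge0$ is small in $L^2(\Omega)$, then $e^{t\Delta}f+4t\,e^{t\Delta}(f^2)$ is
a supersolution of the corresponding equation for $0<t\le2$. Since $z$ is small
in $L^2(\Omega)$ at some time in \emph{every} late interval of length one, these
supersolutions cover all late times, and smallness never has to be propagated.

The ingredients have the following origins. The cancellation in the equation for
$z$ was observed by Winkler (\cite{W2010b}) and generalized by Jiang
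(\cite{J2026}). Both use it for $\mu>\frac{N\chi}4$, when the damping absorbs the
quadratic term. The supersolution is the Neumann version of a construction of
Robinson and Sier\.z\c{e}ga (\cite[Sections 3--4]{RS2013}, with $p=q=2$), which
builds on work of Weissler (\cite{We1981}). Selecting good times from a
dissipation integral goes back to Leray (\cite{Le1934}). For \eqref{model} this is
done in \cite{L2015,TZK2026}, and we use \eqref{sob} below as \cite{TZK2026} does.
Our contribution is to notice that Winkler's inequality remains useful when $\mu$
is small, and to combine it with the other two ideas.

Section 2 lists the standard linear facts that we use, and Section 3 contains the
whole proof of Theorem \ref{theorem1}. Section 4 proves Theorem \ref{theorem2}.
There we borrow from \cite{TZK2026} the use of $\io\ln\ue$ and of the equation for
$1/\bar u$. We treat all signs of $\lambda$ together by estimating $u/\bar u-1$,
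with a semigroup argument of the kind used in \cite{W2010a,C2015}.

\medskip
\noindent\textbf{Notations.}
We write $\bar w=\frac1{|\Omega|}\io w$ and $\lambda_-=\max\{-\lambda,0\}$, and
$e^{t\Delta}$ is the Neumann heat semigroup. No constant depends on $\ep$ or $t$.
From now on $\Omega\subset\mathbb R^4$ is smoothly bounded and convex.

\section{Preliminaries}

In the first lemma, \eqref{sob} is the elliptic $W^{2,2}$ estimate for $w-\bar w$
followed by the embedding $W^{1,2}(\Omega)\hookrightarrow L^4(\Omega)$. Inequality
\eqref{convex} is the usual consequence of convexity (see \cite{TW2012}).

\begin{lemma}\label{p1}
There is $C_\Omega>0$ such that every $w\in C^2(\Ob)$ with $\partial_\nu w=0$ on
$\partial\Omega$ satisfies
\begin{gather}
\|\nabla w\|_{L^4(\Omega)}^2\le C_\Omega\io|\Delta w|^2,\label{sob}\\
\partial_\nu|\nabla w|^2\le0\quad\text{on }\partial\Omega.\label{convex}
\end{gather}
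\end{lemma}

The kernel of $e^{t\Delta}$ is nonnegative and has integral one. The following
bounds come from \cite[Lemma 1.3]{W2010a}, the last one being dual to the $L^1$
gradient estimate there. Part (2) is needed only in Section 4.

\begin{lemma}\label{p2}
There are $K,k>0$, depending only on $\Omega$, with the following properties.
\begin{enumerate}
\item[(1)] For $w\in L^1(\Omega)$ and $0<t\le2$,
\begin{equation}\label{ultra}
\|e^{t\Delta}w\|_{L^\infty(\Omega)}\le K^2t^{-2}\|w\|_{L^1(\Omega)}.
\end{equation}
\item[(2)] Let $\kappa(t):=k(1+t^{-\frac12})e^{-\rho_1t}$. If $w\in C^0(\Ob)$ has
$\bar w=0$, and $F\in C^1(\Ob;\mathbb R^4)$ has $F\cdot\nu=0$ on $\partial\Omega$,
then for all $t>0$
\[
\|e^{t\Delta}w\|_{W^{1,\infty}(\Omega)}\le\kappa(t)\|w\|_{L^\infty(\Omega)},\qquad
\|e^{t\Delta}\nabla\cdot F\|_{L^\infty(\Omega)}\le\kappa(t)\|F\|_{L^\infty(\Omega)}.
\]
\end{enumerate}
\end{lemma}

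Lastly, we recall the linear $L^p$ and Schauder estimates, localized by a cut-off
in time, and the parabolic Sobolev embedding
(\cite[Chapter IV and Lemma II.3.3]{LSU}; see also \cite{Li1996}).

\begin{lemma}\label{p3}
Let $\alpha\in(0,1)$, $\frac6{1-\alpha}<p<\infty$, $\ell>1$,
$Q=\Ob\times[a,a+\ell]$ and $Q'=\Ob\times[a+1,a+\ell]$. Suppose that
$w\in C^{2,1}(Q)$ solves $w_t=\Delta w+b\cdot\nabla w+f$ with continuous $b,f$,
and that $\partial_\nu w=0$ on $\partial\Omega$. Then, independently of $a$:
\begin{enumerate}
\item[(1)] bounds for $b$ in $L^\infty(Q)$ and for $w,f$ in $L^p(Q)$ give a bound
for $w$ in $W^{2,1}_p(Q')$, and hence for $w$ and $\nabla w$ in
$C^{\alpha,\frac\alpha2}(Q')$;
\item[(2)] bounds for $b,w,f$ in $C^{\alpha,\frac\alpha2}(Q)$ give a bound for $w$
in $C^{2+\alpha,1+\frac\alpha2}(Q')$.
\end{enumerate}
\end{lemma}

\section{Eventual smoothness in 4D}

We need just one integral estimate. Put $c_0:=9|\Omega|/\mu^2$ and
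\[
E_\ep(t):=\frac3\mu\io\ue+\io|\nabla\ve|^2,\qquad
D_\ep(t):=\io\ue^2+\io|\Delta\ve|^2 .
\]
Since $v_0\in W^{1,2}(\Omega)$, the variation-of-constants formula for $\ve$ shows
that $E_\ep$ is continuous at $t=0$. Its initial value $E_0$ does not depend on
$\ep$.

\begin{lemma}\label{energy}
Let $0<\delta\le1$ and $\lambda\le\delta$, and choose $T_\delta>0$ with
$E_0e^{-\delta T_\delta}\le c_0\delta$. Then $E_\ep\le E_0+c_0$ on $[0,\infty)$, and
\begin{equation}\label{good}
\int_t^{t+1}D_\ep(s)\,ds\le3c_0\delta\quad\text{for all }t\ge T_\delta
\text{ and }\ep\in(0,1).
\end{equation}
\end{lemma}

\begin{proof}
Integrate the first equation of \eqref{approx}, and test the second with
$-2\Delta\ve$. By Young's inequality,
\[
\ddt\io\ue\le\delta\io\ue-\mu\io\ue^2,\qquad
\ddt\io|\nabla\ve|^2+2\io|\nabla\ve|^2+\io|\Delta\ve|^2\le\io\ue^2 .
\]
Therefore
\begin{equation}\label{odi}
E_\ep'+\delta E_\ep+D_\ep\le\io\Big(\frac{6\delta}\mu\ue-\ue^2\Big)\le c_0\delta^2,
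\end{equation}
so that $E_\ep(t)\le E_0e^{-\delta t}+c_0\delta$. For $t\ge T_\delta$ this is at
most $2c_0\delta$, and integrating \eqref{odi} over $(t,t+1)$ gives \eqref{good}.
\end{proof}

Next we reduce the system to a scalar inequality, by the computation of
\cite{W2010b}.

\begin{lemma}\label{scalar}
Let $\delta>0$ and $\lambda\le\delta$. Then
$\ze:=\chi\ue+\frac{\chi^2}2|\nabla\ve|^2+\delta$ satisfies
\[
z_{\ep t}\le\Delta\ze+\ze^2\quad\text{in }\Omega\times(0,\infty),\qquad
\partial_\nu\ze\le0\quad\text{on }\partial\Omega\times(0,\infty).
\]
\end{lemma}

\begin{proof}
We have $\ze\in C^{1,0}(\Ob\times(0,\infty))$, and the boundary inequality follows
from \eqref{convex}. By interior Schauder theory for the second equation,
$\nabla\ve$, and hence $\ze$, is of class $C^{2,1}$ in $\Omega\times(0,\infty)$.
There,
\begin{align*}
(\partial_t-\Delta)(\chi\ue)
&\le-\chi^2\nabla\ue\cdot\nabla\ve-\chi^2\ue\Delta\ve+\delta\chi\ue,\\
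(\partial_t-\Delta)\Big(\frac{\chi^2}2|\nabla\ve|^2\Big)
&=\chi^2\nabla\ue\cdot\nabla\ve-\chi^2|D^2\ve|^2-\chi^2|\nabla\ve|^2 .
\end{align*}
The mixed terms cancel on adding. Since $N=4$, we have
$-\ue\Delta\ve\le2\ue|D^2\ve|\le\ue^2+|D^2\ve|^2$. Thus
$(\partial_t-\Delta)\ze\le\chi\ue(\chi\ue+\delta)\le\ze^2$.
\end{proof}

The supersolution of \cite{RS2013} now takes us directly from $L^2$ to $L^\infty$.

\begin{lemma}\label{barrier}
Let $0\le z\in C^{1,0}(\Ob\times[0,2])\cap C^{2,1}(\Omega\times(0,2])$ satisfy
$z_t\le\Delta z+z^2$ in $\Omega$ and $\partial_\nu z\le0$ on $\partial\Omega$. If
$f:=z(\cdot,0)$ satisfies $4K\|f\|_{L^2(\Omega)}\le1$, then
\[
z(\cdot,t)\le\frac{2K}t\|f\|_{L^2(\Omega)}\quad\text{for all }t\in(0,2].
\]
\end{lemma}

\begin{proof}
Set $h:=e^{t\Delta}(f^2)$ and $Z:=e^{t\Delta}f+4th$. The Cauchy--Schwarz
inequality gives $e^{t\Delta}f\le\sqrt h$, and \eqref{ultra} gives
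$t\sqrt h\le K\|f\|_{L^2(\Omega)}\le\frac14$. Hence
\[
0\le Z\le(1+4t\sqrt h)\sqrt h\le2\sqrt h,\qquad\text{and so}\qquad
Z_t-\Delta Z=4h\ge Z^2 .
\]
The difference $d:=z-Z$ therefore satisfies $d_t\le\Delta d+(z+Z)d$,
$\partial_\nu d\le0$ and $d(\cdot,0)=0$. As $f$ is continuous, so is $Z$ on
$\Ob\times[0,2]$, and the coefficient $z+Z$ is bounded. The maximum principle
yields $z\le Z\le2\sqrt h\le2K\|f\|_{L^2(\Omega)}/t$.
\end{proof}

Together, the three lemmas answer \textbf{(Q)}. Define
\[
c_1:=\chi\sqrt{3c_0}+\tfrac32\chi^2C_\Omega c_0+|\Omega|^{\frac12},\qquad
\lambda_0:=\min\big\{1,(4Kc_1)^{-2}\big\}.
\]

\begin{proposition}\label{bound}
If $0<\delta\le\lambda_0$ and $\lambda\le\delta$, then
\[
\chi\ue+\frac{\chi^2}2|\nabla\ve|^2\le2Kc_1\sqrt\delta
\quad\text{in }\Ob\times[T_\delta+2,\infty)\text{ for all }\ep\in(0,1).
\]
\end{proposition}

\begin{proof}
Fix $\ep$ and $t\ge T_\delta+2$. By \eqref{good} there is $s\in[t-2,t-1]$ with
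$D_\ep(s)\le3c_0\delta$. By \eqref{sob} and $\delta\le\sqrt\delta$,
\[
\|\ze(\cdot,s)\|_{L^2(\Omega)}
\le\chi\sqrt{D_\ep(s)}+\frac{\chi^2}2C_\Omega D_\ep(s)+\delta|\Omega|^{\frac12}
\le c_1\sqrt\delta\le\frac1{4K}.
\]
In view of Lemma \ref{scalar}, we may apply Lemma \ref{barrier} to
$\ze(\cdot,s+\cdot)$. Since $1\le t-s\le2$, it gives
$\ze(\cdot,t)\le2Kc_1\sqrt\delta$.
\end{proof}

What remains is linear regularity theory.

\medskip
\begin{proof}[Proof of Theorem \ref{theorem1}]
Take $\delta=\lambda_0$ and $T_0:=T_\delta+6$, and let $\alpha,p$ be as in Lemma
\ref{p3}. For $t\ge T_0$ put $Q_j:=\Ob\times[t-j,t+1]$. All bounds below are
uniform in $t$ and $\ep$.

By Proposition \ref{bound}, $\ue$ and $\nabla\ve$ are bounded on $Q_4$. So is
$\ve$, because its mean is controlled by
$\ddt\io\ve+\io\ve=\io\ue\le\frac\mu3(E_0+c_0)$. Write \eqref{approx} as
\[
v_{\ep t}=\Delta\ve+(\ue-\ve),\qquad
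u_{\ep t}=\Delta\ue-\chi\nabla\ve\cdot\nabla\ue+f_\ep,
\]
where $f_\ep:=-\chi\ue\Delta\ve+\lambda\ue-\mu\ue^2-\ep\ue^\theta$. Lemma
\ref{p3}(1) bounds $\ve$ in $W^{2,1}_p(Q_3)$, hence $f_\ep$ in $L^p(Q_3)$, and then
$\ue$ in $W^{2,1}_p(Q_2)$. In particular $\ue$, $\ve$ and $\nabla\ve$ are bounded in
$C^{\alpha,\frac\alpha2}(Q_2)$. Lemma \ref{p3}(2) now bounds $\ve$ in
$C^{2+\alpha,1+\frac\alpha2}(Q_1)$, hence $f_\ep$ in $C^{\alpha,\frac\alpha2}(Q_1)$,
and then $\ue$ in $C^{2+\alpha,1+\frac\alpha2}(Q_0)$.

By the Arzel\`a--Ascoli theorem, a subsequence of $(u_{\ep_j},v_{\ep_j})$
converges in $C^{2,1}_{\rm loc}(\Ob\times[T_0,\infty))$. The limit agrees a.e.\
with $(u,v)$ and inherits the bound \eqref{holder}. Since $\ep\ue^\theta\to0$
uniformly on $\Ob\times[T_0,\infty)$, it satisfies the equations and boundary
conditions of \eqref{model} classically.
\end{proof}

\section{Sharp asymptotics}

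We now turn to Theorem \ref{theorem2}. We first check that we may divide by
$\bar u$.

\begin{lemma}\label{mass}
If $\lambda<\lambda_0$, then $\bar u(t)>0$ for all $t\ge T_0$.
\end{lemma}

\begin{proof}
Testing the first equation of \eqref{approx} with $1-1/\ue$ and using Young's
inequality, we find
\[
\ddt\io(\ue-\ln\ue)\le\frac{\chi^2}4\io|\nabla\ve|^2
+\io(\ue-1)(\lambda-\mu\ue-\ep\ue^{\theta-1})\le C .
\]
Indeed, $E_\ep$ is bounded, and for $s\ge0$ the function $(s-1)(\lambda-\mu s)$ is
bounded above and $\ep(1-s)s^{\theta-1}\le1$. As $u_0>0$ in $\Ob$, it follows that
$\io(\ue-\ln\ue)\le C(1+t)$. The integrand is positive, so Fatou's lemma gives
$u(\cdot,t)>0$ a.e.\ in $\Omega$ for each $t\ge T_0$.
\end{proof}

The next estimate serves for all three signs of $\lambda$.

\begin{lemma}\label{relative}
There is a positive $\lambda_1=\lambda_1(\chi,\mu,\Omega)\le
\min\{\lambda_0,\frac{\rho_1}4,\frac12\}$ such that, for $\lambda<\lambda_1$, the
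function $W:=u/\bar u-1$ satisfies
$\|W(\cdot,t)\|_{L^\infty(\Omega)}=O(e^{-\frac{\rho_1}2t})$.
\end{lemma}

\begin{proof}
Let $L:=\int_0^\infty\kappa(s)e^{\frac{\rho_1}2s}\,ds$, and define $\eta>0$ by
$\eta L(\chi L+\chi+2\mu)=\frac12$. Proposition \ref{bound}, with
$\delta=\lambda_1$ small enough, provides $T\ge T_0$ such that $u\le\eta$ and
$|\nabla v|\le\eta$ for $t\ge T$. From \eqref{model} we compute
\begin{gather}
\bar u'=\lambda\bar u-\mu\bar u^2\big(1+\overline{W^2}\big),\qquad
\bar v'+\bar v=\bar u,\label{means}\\
(v-\bar v)_t=(\Delta-1)(v-\bar v)+\bar uW,\label{veq}\\
W_t=\Delta W-\chi\nabla\cdot\big((1+W)\nabla v\big)-\mu G,\label{Weq}
\end{gather}
where $G:=u(W-\overline{W^2})=(u-m)W-m$ and
$m:=\bar u\,\overline{W^2}=\overline{uW}$. Note that $\bar G=0$ and
$0\le m\le\eta\|W\|_{L^\infty(\Omega)}$. Since $1+W$ is nonnegative with mean one,
we also have $m\le\overline{u(1+W)}\le\eta$. Hence
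$|G|\le2\eta\|W\|_{L^\infty(\Omega)}$.

For $t>T$, let $X$ and $Y$ be the maxima over $s\in[T,t]$ of
$e^{\frac{\rho_1}2s}\|W(\cdot,s)\|_{L^\infty(\Omega)}$ and
$e^{\frac{\rho_1}2s}\|\nabla v(\cdot,s)\|_{L^\infty(\Omega)}$, respectively. Both
expressions are bounded for $s\le T+1$. For larger $s$ we apply Lemma \ref{p2}(2)
to the variation-of-constants formulas for \eqref{veq} and \eqref{Weq}, started at
$T$. This gives
\[
Y\le C+L\eta X,\qquad X\le C+L\big(\chi Y+\chi\eta X+2\mu\eta X\big).
\]
By the choice of $\eta$, we get $X\le C(1+\chi L)+\frac12X$. So $X$ is bounded
independently of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
Let $\lambda<\lambda_1$. By \eqref{means},
$(1/\bar u)'+\lambda/\bar u=\mu+\mu\overline{W^2}$. By Lemma \ref{relative},
\[
0\le r(t):=\mu\int_t^\infty e^{\lambda(s-t)}\,\overline{W^2}(s)\,ds=O(e^{-\rho_1t}),
\]
and $y:=1/\bar u+r>0$ solves $y'+\lambda y=\mu$. Put $U:=1/y$. Since
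$u=U(1+\bar ur)(1+W)$, there is $c\in\mathbb R$ such that
\begin{equation}\label{profile}
u=U(t)\big(1+O(e^{-\frac{\rho_1}2t})\big),\qquad
U(t)=\begin{cases}
\big(\frac\mu\lambda+ce^{-\lambda t}\big)^{-1},&\lambda\ne0,\\
(\mu t+c)^{-1},&\lambda=0.
\end{cases}
\end{equation}
If $\lambda<0$, then $y>0$ forces $c>0$. Expanding $U$, and recalling that
$2\lambda<\frac{\rho_1}2$, we obtain all three assertions on $u$, with $A=1/c$,
$C_\infty=c$ and $\widetilde A=-c\lambda^2/\mu^2$.

We turn to $v$. By \eqref{profile} and Lemma \ref{relative},
$\bar uW=O(e^{-(\frac{\rho_1}2+\lambda_-)t})$. Hence \eqref{veq} and Lemma
\ref{p2}(2) give
\[
\|v-\bar v\|_{W^{1,\infty}(\Omega)}=O(e^{-\omega t})\quad\text{for every }
\omega<\min\Big\{\rho_1+1,\frac{\rho_1}2+\lambda_-\Big\}.
\]
Taking $\omega=\sigma$ in case (1), $\omega=\frac{\rho_1}4$ in case (2) and
$\omega=2\lambda$ in case (3), we see that $v-\bar v$ is within the asserted
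remainders. It remains to expand $\bar v$, using $\bar v'+\bar v=\bar u$.

In case (1),
$(e^t\bar v)'=e^t\bar u=Ae^{(1+\lambda)t}+O(e^{(1+\lambda-\beta)t})$. For
$-1\le\lambda<0$, integration gives the claim, because $\beta-\lambda>\sigma$. For
$\lambda<-1$, the nonnegative function $e^t\bar v$ increases strictly to a finite
limit $B>0$, and $B-e^t\bar v=O(e^{(1+\lambda)t})$.

In case (2), let $P:=U+\mu U^2$. Then $P'+P=U-2\mu^2U^3$, so that
$(\bar v-P)'+(\bar v-P)=O(t^{-3})$. Hence $\bar v-P=O(t^{-3})$.

In case (3), let $P:=\frac\lambda\mu+\frac{\widetilde A}{1-\lambda}e^{-\lambda t}$.
Then $(\bar v-P)'+(\bar v-P)=O(e^{-2\lambda t})$. Since $2\lambda<1$, it follows
that $\bar v-P=O(e^{-2\lambda t})$.
\end{proof}

\end{document}
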